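\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hI}{\hat{I}}
\newcommand{\h}{\frac{1}{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\udim}{\operatorname{\underline{\dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Motivic DT invariants of small crepant resolutions via a trace form]
{Motivic Donaldson--Thomas invariants of toric small crepant resolutions via a trace form}
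\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Morrison--Nagao product formula for the motivic
Donaldson--Thomas series of the noncommutative crepant resolutions of
$\{XY=Z^{N_0}W^{N_1}\}$. All resolutions are treated at once, by computing the
rank of a trace form on an endomorphism algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives a new proof of the main theorem of Morrison and Nagao \cite{MN}.
That theorem expresses the \emph{motivic Donaldson--Thomas} (DT) \emph{invariants}
of the noncommutative crepant resolutions of the toric Calabi--Yau $3$-fold
$\mathcal{X}=\{XY=Z^{N_0}W^{N_1}\}\subset\C^4$ as a product over an affine root system.

\smallskip

The modules over the Jacobian algebra of a quiver with potential form the critical
locus of a function, and motivic DT invariants record the motivic vanishing cycle
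of that function \cite{KS,BBS}. They refine the numerical invariants studied by
Szendr\H{o}i \cite{Sz} for the conifold and by Nagao \cite{Na} for $\mathcal{X}$.
The motivic invariants were computed for $\C^3$ in \cite{BBS}, for the conifold
in \cite{MMNS}, and for $N_1=0$ in \cite{Mo}.

\smallskip

The proof of the general case in \cite{MN} has two parts. For one particular
resolution, the arrows of an oriented cycle are put in normal form, and the
dimension of the space of remaining arrows is found by a case analysis which fills
a ten-page appendix. The other resolutions are then reached by mutation, using
derived equivalences and a wall-crossing formula.

There is also a cohomological approach. Davison \cite{Da} computed the BPS
cohomology of a tripled quiver whose cubic potential is deformed by quadratic terms
in the loops; such potentials go back to \cite{CKV}. In order to prove a purity
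statement, Cao \cite[\S 3]{Cao} recently showed that the potentials of $\mathcal{X}$
take this form once a nondegenerate quadratic form is added. Together with the
integrality theorem \cite{DM}, these results give access to the Hodge realization
of the product formula, by way of monodromic mixed Hodge modules.

\smallskip

Our proof takes place in the Grothendieck ring of varieties. It starts, as
\cite{MN} does, from the formula of \cite{BBS} for the vanishing cycle of an
equivariant function. After that it needs only linear algebra, the elementary rules
for motivic classes, and two identities of Euler. It runs as follows:
\begin{itemize}
\item In \S\ref{sec_MDT} we fix the arrows of the oriented cycle, that is, a
representation $M$ of the cyclic quiver. The potential becomes a quadratic form in
the other arrows, and only the dimension of its null space matters.
\item In \S\ref{sec_rank} we find this dimension from the rank of a weighted trace
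form on $\End(M)$. A trace form vanishes on the Jacobson radical, so the maps
between different indecomposable summands of $M$ never have to be counted.
\item In \S\ref{sec_sum} we sum over $M$. Each nilpotent indecomposable gives one
Euler product, and the dimension vectors of these indecomposables are the
positive roots.
\end{itemize}

The new step is the second one (Proposition \ref{prop_rank}). It replaces both the
appendix and the mutation argument of \cite{MN}. The first step is the double
dimensional reduction of \cite{MMNS,MP,MR}, for a pair of cuts which also appears
in \cite{Cao}. The third uses the splitting into invertible and nilpotent parts from
\cite{FF,MMNS,MN}, and the Krull--Schmidt count from \cite{Mo}. The second step
also draws on earlier ideas. The variable $t$ in Lemma \ref{lem_null} plays the role of
the loops in the deformed potentials of \cite{CKV,Da}, and our weights $c_k$ are,
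up to sign, those of \cite{Cao}. Potentials on pairs consisting of a representation
and an endomorphism are studied in \cite{DGT,DP}. The use of the trace pairing is
modelled on Crawley-Boevey's lifting criterion for deformed preprojective algebras
\cite[\S 3]{CB}. We prove everything that we need from these sources.

\section*{Main result}

Let $N_0>0$ and $N_1\geq 0$, and put $N=N_0+N_1$. Each triangulation $\sigma$ of the
toric polygon of $\mathcal{X}$ into lattice triangles of area $1/2$ determines a quiver with
potential $(Q_\sigma,\omega_\sigma)$, recalled in \S\ref{sec_NCCR}. Its vertex set
is $\hI=\Z/N\Z$, and $\hI_r\subset\hI$ denotes the set of vertices with a loop.
Let $\gM(J_\sigma,\alpha)$ be the stack of modules of dimension vector $\alpha$ over
the Jacobian algebra $J_\sigma$. The \emph{universal DT series} is
\[
A^\sigma_U(y)=\sum_{\alpha\in\NN^{\hI}}[\gM(J_\sigma,\alpha)]_\vir\, y^\alpha,
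\qquad y^\alpha=\prod_{k\in\hI}y_k^{\alpha_k};
\]
virtual motives are defined in \S\ref{sec_MDT}.

We call $\alpha\in\Z^{\hI}$ \emph{odd} or \emph{even} according to the parity of
$\sum_{k\notin\hI_r}\alpha_k$. Let $\Delta_+$ be the set of positive roots
(\S\ref{sec_root}) and let $\LL$ be the class of the affine line. For
$\alpha\in\Delta_+$ define $A^\alpha(y)$ as follows:
\begin{itemize}
\item if $\alpha$ is real and odd,
\[ A^\alpha(y)=\prod_{j\geq0}\bigl(1-\LL^{-j-\h}y^\alpha\bigr); \]
\item if $\alpha$ is real and even,
\[ A^\alpha(y)=\prod_{j\geq0}\bigl(1-\LL^{-j}y^\alpha\bigr)^{-1}; \]
\item if $\alpha$ is imaginary,
\[ A^\alpha(y)=\prod_{j\geq0}\bigl(1-\LL^{-j}y^\alpha\bigr)^{1-N}
\bigl(1-\LL^{1-j}y^\alpha\bigr)^{-1}. \]
\end{itemize}

\begin{thm}[Morrison--Nagao]\label{thm_main}
For every $\sigma$,
\[
A_U^\sigma(y)=\prod_{\alpha\in\Delta_+}A^\alpha(y).
\]
\end{thm}

The proof is given in \S\ref{sec_rank} and \S\ref{sec_sum}.

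\section*{Corollaries}

The other formulae of \cite{MN} are deduced there from Theorem \ref{thm_main} by the
framed wall-crossing argument of \cite{MMNS}. If $\zeta\in\mathbb{R}^{\hI}$ is
orthogonal to no root, then the series of virtual motives of $\zeta$-stable modules
framed at the vertex $0$ is
\[
Z_\zeta(y)=\prod_{\substack{\alpha\in\Delta_+\\ \zeta\cdot\alpha<0}}
\frac{A^\alpha(-\LL^{\h}y_0,y_1,\dots,y_{N-1})}
     {A^\alpha(-\LL^{-\h}y_0,y_1,\dots,y_{N-1})}.
\]
Special choices of $\zeta$ give the motivic DT and stable pair series of the crepant
resolution of $\mathcal{X}$ attached to $\sigma$, and the correspondence between
them. We have nothing to change in that deduction and do not repeat it.

\section{The root system and the cyclic quiver}\label{sec_root}

Let $e_k$ $(k\in\hI)$ be the standard basis of $\Z^{\hI}$ and let $\delta=\sum_k e_k$.
The set $\Delta_+$ consists of the \emph{imaginary roots} $n\delta$ with $n\geq1$ and the
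\emph{real roots}
\[
n\delta+(e_i+\dots+e_j),\qquad (n+1)\delta-(e_i+\dots+e_j)
\qquad(n\geq0,\ 1\leq i\leq j\leq N-1).
\]
So a positive real root is $n\delta$ plus the sum of the $e_k$ over a proper nonempty
cyclic interval in $\hI$.

By a \emph{representation} we mean a representation of the cyclic quiver on $\hI$.
This is a pair $M=(V,H)$, where $V=\bigoplus_{k\in\hI}V_k$ is a finite-dimensional
complex vector space and $H$ is an operator with components
$H_k\colon V_k\to V_{k+1}$. The algebra $\End(M)$ consists of the
degree-preserving operators which commute with $H$. There are two basic examples.
\begin{itemize}
\item For $k\in\hI$ and $l\geq1$, the \emph{string} $S_{k,l}$ is $\C[z]/(z^l)$, with
$z^j$ in degree $k+j$ and $H$ the multiplication by $z$. The strings are
indecomposable and pairwise non-isomorphic, and $\udim S_{k,l}=e_k+\dots+e_{k+l-1}$.
\item For $B\in\GL_n$, the representation $M_B$ has $V_k=\C^n$ for all $k$, with
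$H_{N-1}=B$ and all other $H_k$ the identity. Its dimension vector is $n\delta$. A
morphism $M_B\to M_{B'}$ acts at every vertex by the same matrix $g$, where $gB=B'g$.
\end{itemize}
The following facts are classical.

\begin{lem}\label{lem_cyclic}
\begin{enumerate}
\item Every representation is isomorphic to $M_B\oplus M$, where $B\in\GL_n$ for
some $n\geq 0$ and $M$ is a direct sum of strings. The number $n$ and the multiplicities of
the strings are unique, and $\Hom(M_B,M)=\Hom(M,M_B)=0$.
\item The dimension vectors of the strings are the positive roots. Each real root
occurs once and each imaginary root occurs $N$ times.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For large $d$, the decomposition $V=\operatorname{im}H^d\oplus\ker H^d$ is graded
and is respected by all morphisms. On the first summand $H$ is invertible, and
transporting a basis from degree $0$ by $H$ identifies it with some $M_B$. On the
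second $H$ is nilpotent. The kernels of its powers are graded, so the usual
construction of a Jordan basis can be carried out with homogeneous vectors. The Jordan
blocks are then strings, and their multiplicities are unique by the Krull--Schmidt theorem.

(2) Write $l=nN+l'$ with $0\leq l'<N$. Then $\udim S_{k,l}$ is $n\delta$ plus the sum
over the cyclic interval of length $l'$ starting at $k$. This determines $(k,l)$ if
$l'\neq0$, and is independent of $k$ if $l'=0$.
\end{proof}

Now let $M$ be any representation, and write $M=\bigoplus_S S\otimes\C^{m_S}$ with
$S$ running over pairwise non-isomorphic indecomposables. Each $\End(S)$ is local
with residue field $\C$, which gives the standard decompositions
\begin{equation}\label{eq_End}
\End(M)=\mathfrak{n}\oplus\prod_S\Mat_{m_S},\qquad
\Aut(M)=(1+\mathfrak{n})\rtimes\prod_S\GL_{m_S}.
\end{equation}
Here $\Mat_{m_S}$ acts on the factor $\C^{m_S}$, and $\mathfrak{n}$ is the Jacobson
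radical, a nilpotent ideal.

\section{Noncommutative crepant resolutions}\label{sec_NCCR}

The toric polygon of $\mathcal{X}$ has vertices $(0,0)$, $(N_0,0)$, $(N_1,1)$, $(0,1)$.
The $N$ triangles of $\sigma$ lie in a row. We label them from right to left by
$i=\h,\frac32,\dots,N-\h$ and read the labels modulo $N$. Put $\eps_i=1$ if the
horizontal side of triangle $i$ is at the bottom and $\eps_i=-1$ if it is at the top. Let
\[
\hI_r=\{k\in\hI\mid \eps_{k-\h}=\eps_{k+\h}\}.
\]
The quiver $Q_\sigma$ has arrows $H_k\colon k\to k+1$ and $K_k\colon k+1\to k$ for
$k\in\hI$, and a loop $r_k$ at each $k\in\hI_r$. (In \cite{MN}, $H_k$ and $K_k$ are
called $h^+_{k+1/2}$ and $h^-_{k+1/2}$.) We use the same letter for an arrow and
for the linear map which represents it. In terms of the cycles
\[
a_k=H_{k-1}K_{k-1},\qquad b_k=K_kH_k
\]
at the vertex $k$, the potential is
\begin{equation}\label{eq_potential}
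\omega_\sigma=\sum_{k\in\hI_r}\eps_{k-\h}\,r_k(a_k-b_k)
+\sum_{k\notin\hI_r}\eps_{k-\h}\,a_kb_k .
\end{equation}
This is the potential of the bipartite graph in \cite{Na} and \cite[\S2.1]{MN},
written out term by term; see also \cite[\S3.1]{Cao}.\footnote{Exchanging the two
colours of the graph changes the sign of $\omega_\sigma$. So does multiplication by
$-1$ on the space $E^-$ of \S\ref{subsec_reduction}, so the invariants are unaffected.}

We attach to the vertices the weights
\[
c_k=\tfrac12\bigl(\eps_{k+\h}-\eps_{k-\h}\bigr)=
\begin{cases}0&k\in\hI_r,\\ \eps_{k+\h}&k\notin\hI_r,\end{cases}
\]
and write $c\cdot\alpha=\sum_kc_k\alpha_k$.

\begin{lem}\label{lem_parity}
A positive root $\alpha$ is odd if and only if $c\cdot\alpha\neq0$. Imaginary roots are even.
\end{lem}

\begin{proof}
Write $\alpha=e_k+\dots+e_{k+l-1}$. The sum $c\cdot\alpha$ telescopes to
$\h(\eps_{k+l-\h}-\eps_{k-\h})$, which lies in $\{0,\pm1\}$ and vanishes if $N$
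divides $l$. Moreover $c\cdot\alpha\equiv\sum_{j\notin\hI_r}\alpha_j \pmod 2$.
\end{proof}

By Lemma \ref{lem_cyclic}, the dimension vector of an indecomposable representation $S$
is a positive root. We call $S$ odd or even if this root is odd or even.

\section{Motivic Donaldson--Thomas invariants}\label{sec_MDT}

\subsection{Motives}
We work in the ring
\[
\mathcal{M}=K_0(\mathrm{Var}_\C)\bigl[\LL^{-\h},\ (1-\LL^n)^{-1}: n\geq1\bigr],
\]
in which $[\GL_m]=\LL^{m^2}\prod_{j=1}^m(1-\LL^{-j})$ is invertible. It maps to the
completed ring of Chow motives used in \cite{MN}, so identities in $\mathcal{M}$
hold there too. Euler's identities \cite[Corollary 2.2]{An} read
\begin{equation}\label{eq_Euler}
\begin{split}
\sum_{m\geq0}\frac{\LL^{m^2}}{[\GL_m]}\,z^m&=\prod_{j\geq0}(1-\LL^{-j}z)^{-1},\\
\sum_{m\geq0}\frac{(-\LL^{\h})^{m^2}}{[\GL_m]}\,z^m&=\prod_{j\geq0}(1-\LL^{-j-\h}z).
\end{split}
\end{equation}
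They hold after expansion in powers of $\LL^{-1}$, and as usual we use them to regard
the products as series with coefficients in $\mathcal{M}$.

Recall that classes of complex varieties are preserved by bijective morphisms and are
multiplicative in Zariski locally trivial fibrations. Recall also that an extension of
a product of general linear groups by a unipotent group is \emph{special}: its torsors
are Zariski locally trivial. By \eqref{eq_End}, the group $\Aut(M)$ is special and
\begin{equation}\label{eq_Aut}
\frac{\LL^{\dim\End(M)}}{[\Aut(M)]}=\prod_S\frac{\LL^{m_S^2}}{[\GL_{m_S}]}.
\end{equation}
For a constructible function $w\colon U\to\mathcal{M}$ on a variety $U$, we write
$\int_Uw$ for the finite sum $\sum_{x\in\mathcal{M}}x\cdot[w^{-1}(x)]$.

Let $[\varphi_f]$ denote the Denef--Loeser motivic vanishing cycle of a regular function
$f$ on a smooth variety $R$, with $[\varphi_0]=-[R]$. We need only the following
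fact about it.

\begin{thm}[{\cite[Proposition 1.11]{BBS}}]\label{thm_BBS}
Let a torus $T$ act linearly on a vector space $R$, and let $f$ be a polynomial on $R$
which is equivariant for a primitive character of $T$. If some subgroup
$\C^*\subset T$ acts on $R$ with positive weights, then
$[\varphi_f]=[f^{-1}(1)]-[f^{-1}(0)]$, with trivial monodromy.
\end{thm}

\subsection{Quivers and virtual motives}
Fix $\alpha\in\NN^{\hI}$ and put $V_k=\C^{\alpha_k}$. Let $G_\alpha=\prod_k\GL(V_k)$, with
Lie algebra $\g=\bigoplus_k\End(V_k)$, and let
\[
R^+_\alpha=\bigoplus_{k\in\hI}\Hom(V_k,V_{k+1}),\quad
R^-_\alpha=\bigoplus_{k\in\hI}\Hom(V_{k+1},V_k),\quad
E=R^-_\alpha\oplus\bigoplus_{k\in\hI_r}\End(V_k).
\]
The representation space of $Q_\sigma$ is $R=R^+_\alpha\oplus E$, with points $(H,K,r)$.
The function $f=\tr\omega_\sigma$ on $R$ is $G_\alpha$-invariant, and
$\gM(J_\sigma,\alpha)$ is the quotient of its critical locus by $G_\alpha$. The virtual
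motive of \cite[\S3]{MN} is
\begin{equation}\label{eq_vir}
[\gM(J_\sigma,\alpha)]_\vir
=\frac{-(-\LL^\h)^{-\dim R}\,[\varphi_f]}{(-\LL^\h)^{-\dim G_\alpha}\,[G_\alpha]}.
\end{equation}

\subsection{Reduction to the cyclic quiver}\label{subsec_reduction}
For fixed $H\in R_\alpha^+$, the function $f_H=f(H,\cdot)$ is a quadratic form on $E$. Let
$\nu(H)$ be the dimension of its null space $\{df_H=0\}\subset E$.

\begin{prop}\label{prop_reduction}
We have
\[
[\gM(J_\sigma,\alpha)]_\vir=\frac1{[G_\alpha]}
\int_{H\in R^+_\alpha}(-\LL^\h)^{\dim G_\alpha-\dim R^+_\alpha+\nu(H)}.
\]
\end{prop}

\begin{proof}
Write $E=E^+\oplus E^-$, where $E^\pm$ collects the $K_k$ with $\eps_{k+\h}=\pm1$ and the
$r_k$ with $\eps_{k+\h}=\mp1$. Each monomial of \eqref{eq_potential} has exactly one
factor from $E^+$ and one from $E^-$. So $f_H$ is a bilinear pairing of $E^+$ with $E^-$.
If $\rho(H)$ is the rank of this pairing, then $\nu(H)=\dim E-2\rho(H)$.

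Let one copy of $\C^*$ scale $E^-$, and let another act on $H,K,r$ with weights $1,1,2$.
Then $f$ has the primitive weight $(1,4)$, so Theorem \ref{thm_BBS} applies.
Let $\Sigma\subset R^+_\alpha\oplus E^+$ be the locus over which $f$, a linear form on
$E^-$, is zero. Over the complement of $\Sigma$, the fibres $f^{-1}(0)$ and $f^{-1}(1)$ are
Zariski locally trivial bundles of hyperplanes, and their classes cancel. Over each
stratum of $R^+_\alpha$ on which $\rho$ is constant, $\Sigma$ is a vector bundle of rank
$\dim E^+-\rho$. Hence
\[
-[\varphi_f]=\LL^{\dim E^-}[\Sigma]=\int_{R^+_\alpha}\LL^{\dim E-\rho}
=\int_{R^+_\alpha}(-\LL^\h)^{\dim E+\nu}.
\]
Now substitute this in \eqref{eq_vir}.
\end{proof}

\section{The universal DT series: the trace form}\label{sec_rank}

In this section we evaluate the exponent in Proposition \ref{prop_reduction}. Fix
$H\in R^+_\alpha$, let $M=(V,H)$, and let $m_S$ be the multiplicities of the
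indecomposable summands of $M$. We regard $c$ as the central element of $\g$ which acts
on $V_k$ by the scalar $c_k$.

\begin{lem}\label{lem_null}
The null space of $f_H$ is isomorphic to the vector space
\[
\mathcal{K}=\{(K,t)\in R^-_\alpha\oplus\End(M)\mid [H,K]=ct\}.
\]
\end{lem}

\begin{proof}
Put $a_k'=b_k'=r_k$ for $k\in\hI_r$, and $a'_k=a_k$, $b'_k=b_k$ for $k\notin\hI_r$.
Varying $K_k$ by $\eta$ changes $a_{k+1}$ by $H_k\eta$ and $b_k$ by $\eta H_k$.
By \eqref{eq_potential}, the first variation of $f_H$ is then
$\eps_{k+\h}\tr\bigl((b'_{k+1}H_k-H_ka'_k)\eta\bigr)$.
Varying the loops as well, we find that the null space is defined by
\begin{align}
a_k&=b_k&&(k\in\hI_r),\label{eq_null1}\\
b'_{k+1}H_k&=H_ka'_k&&(k\in\hI).\label{eq_null2}
\end{align}

Given a solution $(K,r)$ of \eqref{eq_null1}, define $t\in\g$ by
\[
t_k=\eps_{k+\h}(a'_k-b_k)=\eps_{k-\h}(b'_k-a_k).
\]
The two expressions agree: for $k\in\hI_r$ by \eqref{eq_null1}, and for $k\notin\hI_r$
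because the two signs are opposite. The equation $[H,K]=ct$ says that $a_k-b_k=c_kt_k$ for all $k$.
For $k\notin\hI_r$ this is the definition of $t_k$. For $k\in\hI_r$ it is
\eqref{eq_null1}, and at such a vertex $r_k$ and $t_k$ determine each other once $K$ is given.
So $(K,r)\mapsto(K,t)$ is a linear isomorphism from the solutions of \eqref{eq_null1}
onto $\{(K,t)\in R^-_\alpha\oplus\g\mid[H,K]=ct\}$.

Finally, use the second expression for $t_{k+1}$ and the first for $t_k$. Since
$a_{k+1}H_k=H_kK_kH_k=H_kb_k$, we get
\[
t_{k+1}H_k-H_kt_k=\eps_{k+\h}\,(b'_{k+1}H_k-H_ka'_k).
\]
Thus \eqref{eq_null2} holds if and only if $t\in\End(M)$.
\end{proof}

\begin{lem}\label{lem_trace}
The symmetric bilinear form $\beta(t,u)=\tr(ctu)$ on $\End(M)$ has rank
$\sum_{S\ \mathrm{odd}}m_S^2$.
\end{lem}

\begin{proof}
We use \eqref{eq_End}. If $t\in\mathfrak{n}$ and $u\in\End(M)$, then $tu$ is nilpotent on
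each $V_k$, so $\beta(t,u)=0$. If $t,u\in\prod_S\Mat_{m_S}$, then
\[
\beta(t,u)=\sum_S\,(c\cdot\udim S)\,\tr(t_Su_S).
\]
The trace form of a matrix algebra is nondegenerate, and by Lemma \ref{lem_parity} the
coefficient $c\cdot\udim S$ is nonzero exactly when $S$ is odd.
\end{proof}

\begin{prop}\label{prop_rank}
We have
\[
\dim G_\alpha-\dim R^+_\alpha+\nu(H)=2\dim\End(M)-\sum_{S\ \mathrm{odd}}m_S^2 .
\]
\end{prop}

\begin{proof}
The trace pairing identifies $\g$ with its dual, and $R^-_\alpha$ with the dual of
$R^+_\alpha$. Consider $\mu\colon R^-_\alpha\to\g$, $\mu(K)=[H,K]$. For $u\in\g$ we have
$\tr(\mu(K)u)=\tr(K[u,H])$, so the orthogonal complement of the image of $\mu$ is
$\End(M)$. Therefore
\[
\operatorname{im}\mu=\End(M)^\perp,\qquad
\dim\ker\mu=\dim R^+_\alpha-\dim G_\alpha+\dim\End(M).
\]
The projection $\mathcal{K}\to\End(M)$ has kernel $\ker\mu$. Its image consists of the
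$t$ with $ct\in\End(M)^\perp$, so it is the null space of $\beta$. By Lemma \ref{lem_null},
\[
\nu(H)=\dim\ker\mu+\dim\End(M)-\operatorname{rank}\beta,
\]
and Lemma \ref{lem_trace} gives the result.
\end{proof}

\section{The universal DT series: summation}\label{sec_sum}

Propositions \ref{prop_reduction} and \ref{prop_rank} show that
\begin{equation}\label{eq_weight}
A^\sigma_U(y)=\sum_\alpha\frac{y^\alpha}{[G_\alpha]}\int_{R^+_\alpha}w,
\qquad
w(M)=\LL^{\dim\End(M)}\prod_{S\ \mathrm{odd}}(-\LL^\h)^{-m_S^2}.
\end{equation}
We now separate the two kinds of summands in Lemma \ref{lem_cyclic}.

\begin{defn}
Let $C_n=\{(D,B)\in\Mat_n\times\GL_n\mid DB=BD\}$. The \emph{invertible series} and the
\emph{nilpotent series} are
\[
I(s)=\sum_{n\geq0}\frac{[C_n]}{[\GL_n]}\,s^n,\qquad
N^\sigma(y)=\sum_M\frac{w(M)}{[\Aut(M)]}\,y^{\udim M},
\]
where $M$ runs over the isomorphism classes of direct sums of strings.
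\end{defn}

\begin{lem}\label{lem_factor}
We have $A^\sigma_U(y)=I(y^\delta)\,N^\sigma(y)$.
\end{lem}

\begin{proof}
Fix $\alpha$. There are finitely many pairs $(n,M)$ with $M$ a direct sum of strings and
$\alpha=n\delta+\udim M$. For each of them, a choice of basis gives an embedding
$\GL_n\to R^+_\alpha$, $B\mapsto M_B\oplus M$. It is equivariant for the subgroup
$P=\GL_n\times\Aut(M)$ of $G_\alpha$, which acts on $B$ by conjugation through its first
factor. By Lemma \ref{lem_cyclic}(1), every isomorphism $M_B\oplus M\to M_{B'}\oplus M$
lies in $P$, and the resulting morphism
\[
\coprod_{(n,M)}G_\alpha\times^P\GL_n\longrightarrow R^+_\alpha
\]
is bijective. There are no nonzero morphisms between $M_B$ and $M$, and the indecomposable summands
of $M_B$ are even by Lemma \ref{lem_parity}. Hence
$w(M_B\oplus M)=\LL^{\dim\End(M_B)}w(M)$. As $P$ is special, we obtain
\[
\frac1{[G_\alpha]}\int_{R^+_\alpha}w
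=\sum_{(n,M)}\frac{w(M)}{[\GL_n]\,[\Aut(M)]}\int_{B\in\GL_n}\LL^{\dim\End(M_B)}.
\]
The last integral is $[C_n]$. Indeed, $\End(M_B)$ is the fibre of $C_n$ over $B$, and these
fibres form a vector bundle over each stratum on which their dimension is constant.
\end{proof}

\subsection{Step One: the invertible series}
The next formula is known \cite{BM}. For completeness we include a proof, which is a
motivic form of Burnside's orbit-counting lemma.

\begin{prop}\label{prop_I}
We have $I(s)=\prod_{j\geq1}(1-\LL s^j)^{-1}$.
\end{prop}

\begin{proof}
Let $F_n$ be the variety of sequences $q=(q_1,q_2,\dots)$ of monic polynomials with
$\sum_jj\deg q_j=n$. It is a disjoint union of affine spaces of dimensions
$\sum_j\deg q_j$, one for each choice of the degrees. So
$\sum_n[F_n]s^n=\prod_{j\geq1}(1-\LL s^j)^{-1}$, and it suffices to show that
$[C_n]=[F_n][\GL_n]$.

Let $D_q$ be the direct sum of the companion matrices of the polynomials
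$\prod_{j\geq i}q_j$, $i\geq1$. By the rational canonical form, over any field every
$n\times n$ matrix is conjugate to $D_q$ for a unique $q$. Apply this at generic points
and use Noetherian induction. We get a finite stratification of $\Mat_n$, and maps
$D\mapsto q(D)\in F_n$ and $D\mapsto g(D)\in\GL_n$ regular on each stratum, such that
$D=g(D)D_{q(D)}g(D)^{-1}$. Then
\[
C_n\to F_n\times\GL_n,\qquad(D,B)\mapsto\bigl(q(D),\,B\,g(D)\bigr)
\]
is regular over each stratum. It is bijective, since the unique preimage of $(q,\gamma)$ is given by
$D=\gamma D_q\gamma^{-1}$ and $B=\gamma\,g(D)^{-1}$.
\end{proof}

\subsection{Step Two: the nilpotent series}

\begin{prop}\label{prop_N}
With $S$ running over the strings, we have
\[
N^\sigma(y)=\prod_{S\ \mathrm{even}}\ \prod_{j\geq0}\bigl(1-\LL^{-j}y^{\udim S}\bigr)^{-1}
\cdot\prod_{S\ \mathrm{odd}}\ \prod_{j\geq0}\bigl(1-\LL^{-j-\h}y^{\udim S}\bigr).
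\]
\end{prop}

\begin{proof}
By \eqref{eq_Aut} and \eqref{eq_weight},
\[
\frac{w(M)}{[\Aut(M)]}
=\prod_{S\ \mathrm{even}}\frac{\LL^{m_S^2}}{[\GL_{m_S}]}
\cdot\prod_{S\ \mathrm{odd}}\frac{(-\LL^\h)^{m_S^2}}{[\GL_{m_S}]}.
\]
The multiplicities $m_S$ vary independently. Sum over each of them using \eqref{eq_Euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Combine Lemma \ref{lem_factor} with Propositions \ref{prop_I} and \ref{prop_N}, and
group the factors by dimension vector using Lemma \ref{lem_cyclic}(2). A real root
$\alpha$ comes from one string, whose factor is $A^\alpha(y)$. An imaginary root $\alpha$
comes from $N$ even strings and from one factor of $I(y^\delta)$. Together these give
\[
(1-\LL y^\alpha)^{-1}\prod_{j\geq0}(1-\LL^{-j}y^\alpha)^{-N}=A^\alpha(y).\qedhere
\]
\end{proof}

\end{document}
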